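# Improved Bounds on the Duplication Distance to the Root for Binary Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tandem duplication turns a sequence $\boldsymbol{abc}$ into $\boldsymbol{abbc}$. Let $f(n)$ be the largest number of duplications needed to produce a binary sequence of length $n$ from its square-free root. Alon, Bruck, Farnoud, and Jain proved that $0.045\le\lim f(n)/n\le 0.4$. We improve both bounds, to $0.11\le\lim f(n)/n\le 0.3$, without computer search. The same authors showed that if a $\beta$-fraction of each copy may be incorrect, then the maximum distance is linear for $\beta<1/2$ and logarithmic for $\beta>1/2$. They left the case $\beta=1/2$ open. We prove that the distance in this case is polylogarithmic.

## I. Introduction

In a tandem duplication, a stretch of DNA is copied and the copy is placed next to the original. It is natural to ask how many such mutations are needed to account for a given sequence. Alon, Bruck, Farnoud, and Jain [1] studied the extremal form of this question over the binary alphabet, and we follow their terminology.

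A *repeat of length $h$* is a substring $\boldsymbol{bb}$ with $|\boldsymbol b|=h$. A *duplication* replaces a substring $\boldsymbol b$ by $\boldsymbol{bb}$, and a *deduplication* does the reverse. Every binary sequence $\boldsymbol s$ can be deduplicated to exactly one sequence without repeats. This is its *root*, one of $0,1,01,10,010,101$. We write $f(\boldsymbol s)$ for the least number of deduplications that reach the root, and $f(n)$ for the maximum of $f(\boldsymbol s)$ over sequences of length $n$. The limit of $f(n)/n$ exists [1] and is called the *binary duplication constant*.

A *$\beta$-repeat of length $h$* is a pair of adjacent blocks of length $h$ at Hamming distance at most $\beta h$. A *$\beta$-deduplication* deletes one of the two blocks. We write $f_\beta(n)$ for the least $k$ such that every binary sequence of length $n$ can be made square-free by at most $k$ such steps.

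The remainder of this section states the results and discusses earlier work. Section II treats exact duplication, Section III treats approximate duplication, and Section IV lists what remains open.

### A. Results

The main theorem of [1] places the binary duplication constant between $0.045$ and $0.4$. We reduce the ratio between the two bounds from about $8.9$ to about $2.7$.

**Theorem 1.** *We have*
$$0.11\le\lim_{n\to\infty}\frac{f(n)}{n}\le\frac3{10}.$$
*More precisely, $f(\boldsymbol s)>0.11n$ for all but an exponentially small fraction of the sequences of length $n$, and $f(n)\le 3n/10+O(\sqrt n\log n)$.*

It is also shown in [1] that $f_\beta(n)=\Theta(n)$ for $\beta<1/2$ and $f_\beta(n)=\Theta(\log n)$ for $\beta>1/2$. The latter proof uses the Plotkin bound, which gives nothing at $\beta=1/2$. Our second theorem determines on which side of the transition this value lies.

**Theorem 2.** *For sufficiently large $n$, every binary sequence of length $n$ contains a $\frac12$-repeat of length at least $n/\ln^{30}n$. Consequently, $f_{1/2}(n)=O(\log^{31}n)$.*

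Since a step at most halves the length, $f_{1/2}(n)\ge\log_2(n/3)$, so Theorem 2 is tight up to the exponent of the logarithm. We have not optimized this exponent. The theorem also applies when a repeat of length $h$ may have a mismatch fraction $\frac12+h^{-a}$, with $0<a<1$. There it replaces the bound $O(n^{2a/(1+a)})$ of [1] by a polylogarithmic one.

### B. Related Work

The closest work is [1], and we know of no later improvement of its bounds or of any result for $\beta=1/2$. Polyanskii and Vorobyev [2] studied the variant in which a copy may be inserted at a distance. They found a similar transition and also left its critical value open. Computing the duplication distance between two given sequences is NP-hard [3], even over bounded alphabets [4]. Sequences avoiding approximate repeats were constructed by Ochem, Rampersad, and Shallit [5].

Our lower bound follows the plan of [1], which is to put duplication histories in a normal form and count them. Duplication histories are also enumerated in [6]. Our normal form is more restrictive than that of [1], and we count with a weight function and a positive semidefiniteness argument in the spirit of the Plotkin bound. The deletion rule behind our upper bound is a version of the four-point rule of rainflow counting, used in fatigue analysis [7].

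## II. Bounds on $f(n)$

The lower bound in Theorem 1 follows from Theorem 3, and the upper bound from Theorem 7.

**Theorem 3.** *There is a constant $C$ such that, for all $n$ and $k\ge0$, at most $C\cdot 71.5^{k}\cdot 0.7998^{-n}$ sequences $\boldsymbol s$ of length $n$ satisfy $f(\boldsymbol s)\le k$.*

Take $k=0.11n$. Since $71.5^{0.11}<1.5995<2\cdot0.7998$, these sequences form an exponentially small fraction of all $2^n$, as required.

We first describe the normal form. For $1\le a<b\le|\boldsymbol s|+1$, the *step* $(a,b)$ duplicates $s_a\cdots s_{b-1}$. It produces $s_1\cdots s_{b-1}\,s_a\cdots s_{|\boldsymbol s|}$ and has length $b-a$. A *history* is a root together with a list of successive steps.

**Definition 4.** A history is *normal* if the following hold.

- (N1) Whenever a step $(a,b)$ is applied to a sequence $\boldsymbol s$, either $b=|\boldsymbol s|+1$ or $s_a\ne s_b$.
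- (N2) Whenever a step $(a,b)$ immediately follows a step $(a_0,b_0)$, we have $a>a_0$ or $b>b_0$.

**Claim 5.** *Every sequence $\boldsymbol s$ has a normal history with $f(\boldsymbol s)$ steps.*

*Proof.* Among the histories of $\boldsymbol s$ with $f(\boldsymbol s)$ steps, choose one that maximizes the sum of the second coordinates. If a step $(a,b)$ violates (N1), then $(a+1,b+1)$ has the same effect and increases the sum.

Suppose that consecutive steps $(a_0,b_0)$, $(a,b)$ satisfy $a\le a_0$ and $b\le b_0$. Applied to $\boldsymbol w$, they produce
$$w_1\cdots w_{b-1}\;w_a\cdots w_{b_0-1}\;w_{a_0}\cdots w_{|\boldsymbol w|}.$$
So do the steps $(a,b)$, $(a_0+h,b_0+h)$, where $h=b-a$. This replacement also increases the sum. ∎

Put $\alpha=15/16$, $q=0.91\alpha$, and $\rho_j=0.91q^j$ for $j=0,1,2$. Define
$$V(h)=\alpha^{-h}+0.903\rho_0^h+0.163\rho_1^h,$$
so that
$$q^hV(h)=\rho_0^h+0.903\rho_1^h+0.163\rho_2^h. \tag{1}$$

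**Lemma 6.** *Suppose that a normal history ends with a step $(a_0,b_0)$ of length $h$. Then, summing over all steps $(a,b)$ that extend it to a normal history,*
$$\sum\alpha^{b-b_0}q^{b-a}V(b-a)\le 71.5\,V(h).$$

*Proof.* Let $\boldsymbol s$ be the current sequence. Fix $\rho\in\{\rho_0,\rho_1,\rho_2\}$ and put
$$K(a,b)=\alpha^{\max(a,b)-b_0}\rho^{|a-b|}.$$
We bound the sum of $K(a,b)$ over the permitted steps in two parts.

By (N2), the steps with $a\le a_0$ have $b>b_0$. They contribute at most
$$\sum_{d\ge1}\sum_{e\ge0}\alpha^d\rho^{h+d+e}=B(\rho)\rho^h,\qquad B(\rho)=\frac{\alpha\rho}{(1-\alpha\rho)(1-\rho)}.$$

For the steps with $a>a_0$, extend $\boldsymbol s$ by the infinite suffix $0101\cdots$ and put $\sigma_i=(-1)^{s_i}$. For each $a\le|\boldsymbol s|$, the terms $K(a,b)$ with $b>|\boldsymbol s|$ and $\sigma_b\neq\sigma_a$ sum to at least
$$\frac{\alpha\rho}{1-(\alpha\rho)^2}K(a,|\boldsymbol s|+1)\ge K(a,|\boldsymbol s|+1),$$
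because $\alpha\rho>0.62$. Hence, by (N1), the steps with $a>a_0$ contribute at most
$$\sum_{\substack{a_0<a<b\\ \sigma_a\ne\sigma_b}}K(a,b)=\frac14\sum_{a,b>a_0}K(a,b)(1-\sigma_a\sigma_b).$$
The kernel $K(a,b)=\alpha^{-b_0}\alpha^{a/2}\alpha^{b/2}(\rho\sqrt\alpha)^{|a-b|}$ is positive semidefinite, since $\tau^{|a-b|}$ is so for $0<\tau<1$. The contribution is therefore at most
$$\frac14\sum_{a,b>a_0}K(a,b)=A(\rho)\alpha^{-h},\qquad A(\rho)=\frac{\alpha}{4(1-\alpha)}\cdot\frac{1+\alpha\rho}{1-\alpha\rho}.$$

Substitution gives the following values.

| $j$ | $\rho_j$ | $\alpha\rho_j$ | $A(\rho_j)$ is at most | $B(\rho_j)$ is at most |
|---|---|---|---|---|
| 0 | 0.91 | 0.853125 | 47.32 | 64.54 |
| 1 | 0.776343… | 0.727822… | 23.81 | 11.96 |
| 2 | 0.662318… | 0.620923… | 16.04 | 4.86 |

By (1) and $\rho_2<\rho_1$, the sum in the lemma is at most
$$71.44\,\alpha^{-h}+64.54\,\rho_0^h+11.6\,\rho_1^h\le71.5\,V(h).\qquad∎$$

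*Proof of Theorem 3.* Give a history with $t\ge1$ steps, of lengths $h_1,\dots,h_t$ and with last step $(a_t,b_t)$, the weight
$$\alpha^{b_t}q^{h_1+\dots+h_t}V(h_t).$$
There are finitely many histories with one step. By Lemma 6 and induction, the normal histories with $t$ steps have total weight $O(71.5^t)$. A history that produces a sequence of length $n$ has weight at least $(\alpha q)^n\ge0.7998^n$. Summing over $t\le k$ and applying Claim 5 proves the theorem. ∎

We turn to the upper bound. A *run* is a maximal constant substring. We give one procedure for sequences with few runs and another for sequences with many.

**Theorem 7.** *If $\boldsymbol s$ has length $n$ and has $r$ runs, then*
$$f(\boldsymbol s)\le\min\left\{\frac r2,\ \frac{3(n-r)}4\right\}+O(\sqrt n\log n).$$

Since $\frac35\cdot\frac r2+\frac25\cdot\frac{3(n-r)}4=\frac{3n}{10}$, this completes the proof of Theorem 1. It also shows that $f(\boldsymbol s)\le n/4+o(n)$ for almost all $\boldsymbol s$. Both procedures rest on the following lemma.

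**Lemma 8.** *Let $\boldsymbol b_1\cdots\boldsymbol b_k$ be a concatenation of nonempty blocks of total length at most $n$. Suppose that $\boldsymbol b_i$ is both a prefix and a suffix of $\boldsymbol b_j$ whenever $i\equiv j\pmod 2$ and $|\boldsymbol b_i|\le|\boldsymbol b_j|$. Then at most $k/2$ deduplications suffice to delete all but at most $\sqrt{8n}$ of the blocks.*

*Proof.* Suppose that $|\boldsymbol b_{j-1}|\ge|\boldsymbol b_{j+1}|$ and $|\boldsymbol b_j|\le|\boldsymbol b_{j+2}|$. Then $\boldsymbol b_{j-1}$ ends with $\boldsymbol b_{j+1}$, and $\boldsymbol b_{j+2}$ begins with $\boldsymbol b_j$. The sequence thus contains the repeat $\boldsymbol b_{j+1}\boldsymbol b_j\boldsymbol b_{j+1}\boldsymbol b_j$, and one deduplication deletes the blocks $\boldsymbol b_j$ and $\boldsymbol b_{j+1}$. The hypothesis is preserved, so we repeat this for as long as possible.

For the final list of blocks, put $d_j=|\boldsymbol b_{j+2}|-|\boldsymbol b_j|$. Then $d_{j-1}\le0$ implies $d_j<0$. So the $d_j$ are first positive, then zero at most once, and then negative. Each length therefore occurs at most twice among the odd-indexed blocks and at most twice among the even-indexed ones. If $k'$ blocks remain, their total length is at least $k'^2/8$. ∎

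*Proof of Theorem 7.* Note that a constant or alternating sequence reaches its root in $O(\log n)$ steps.

First apply Lemma 8 with the runs as blocks. After at most $r/2$ steps, $O(\sqrt n)$ runs remain. Shorten each to one symbol in $O(\log n)$ steps, and then reduce the resulting alternating sequence. This gives the first bound.

For the second, let $z_0$ and $z_1$ count the occurrences of $00$ and $11$ in $\boldsymbol s$. Then $z_0+z_1=n-r$, and by symmetry we may assume $z_1\le z_0$. Remove all occurrences of $11$ in $z_1$ steps. Now cut the sequence in the middle of every occurrence of $00$. Apart from the first and the last, all pieces have the form $(01)^g0$ with $g\ge0$, so Lemma 8 applies to them. After at most $z_0/2$ further steps, $O(\sqrt n)$ occurrences of $00$ remain. Removing these one at a time leaves an alternating sequence. Finally, $z_1+z_0/2\le\frac34(z_0+z_1)$. ∎

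## III. Approximate-duplication distance

In this section we prove Theorem 2. Its second assertion follows from the first, since $O(\log^{30}n)$ steps then suffice to halve the length.

For the first assertion, the outline is as follows. If there is no long $\frac12$-repeat, all long correlations across any given point are negative. An exponentially weighted sum of correlations factors into a left sum times a right sum (Lemma 9). Each factor must change sign in every short interval (Lemma 10). This makes the correlations small where the sequence is locally most balanced, which contradicts Plancherel's theorem.

Throughout, $n$ is large, and $C,c$ are positive absolute constants that may change from line to line. Put
$$\Lambda=\ln n,\qquad H=\Lambda^{28},\qquad N=\Lambda^{30}.$$
Suppose that $\boldsymbol s$ has no $\frac12$-repeat of length at least $n/N$. Place the mass $(-1)^{s_j}$ at the point $(j-\frac{n+1}2)N/n$. Let $\mu$ be the resulting signed measure, and write $x_u$ for its mass at $u$. A *shift* is a positive multiple of $N/n$. Our assumption gives
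$$\sum_{\substack{u\le p<v\\ v-u=h}}x_ux_v\le-1\qquad\text{for all }|p|\le N/4\text{ and all shifts }h\in[1,N/4]. \tag{2}$$
The assumption is preserved by complementing or reversing $\boldsymbol s$.

*Local amplitude.* Write $g(t)=\int\hat g(\xi)e^{i\xi t}d\xi$, and put
$$W(\xi)=e^{\sqrt{|\xi|}},\qquad \|g\|^2=\int|\hat g|^2W^2 .$$
We have $|g|,|g'|\le C\|g\|$. Since $W(\xi+\eta)\le W(\xi)W(\eta)$, we also have $\|e^{i\xi t}g\|\le W(\xi)\|g\|$.

Call a function *tame* if it is supported in an interval of length $30$ and its $k$th derivative is bounded by $C^{k+1}(k!)^{3/2}$ for all $k$. This is a standard Gevrey class; see [8]. Tame cutoff functions can be built from $e^{-1/t^2}$. Tameness is preserved under products, and under multiplication by a function that is holomorphic and bounded within unit distance of the support. Integration by parts shows that a tame $\theta$ satisfies $|\hat\theta(\eta)|\le Ce^{-c|\eta|^{2/3}}$. In particular, $\|\theta\|\le C$ and $\|\theta g\|\le C\|g\|$.

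Define
$$m_\xi(p)=\sup_g\left|\int g(t)e^{i\xi t}d\mu(t)\right|,\qquad M_\xi(p)=\int_{p-12}^{p+12}m_\xi(q)\,dq,$$
where $g$ ranges over functions with compact support in $(p-1,p+1)$ and $\|g\|\le1$. Restricting to real $g$ changes the supremum by at most a factor of $2$. Write $m=m_0$ and $M=M_0$. Then
$$m_{-\xi}=m_\xi\le Cn,\qquad m/W(\xi)\le m_\xi\le W(\xi)m.$$
Fix a tame $\theta_0$ with support in $(-1,1)$ and integral $1$. Writing $g=\int g\,\theta_0(\cdot-q)\,dq$ gives
$$\left|\int ge^{i\xi t}d\mu\right|\le\int\|g\,\theta_0(\cdot-q)\|\,m_\xi(q)\,dq. \tag{3}$$
If $g$ is supported in $[p-11,p+11]$, the right side is at most $C\|g\|M_\xi(p)$.

*Cuts.* Fix an even, nonnegative, tame $\phi$ with support in $[-2,2]$ and integral $1$ that is positive on $[-1,1]$. Let $\Phi_p(t)=\int_{-\infty}^{t-p}\phi$. A *cut at $p$* is a function $F=\Phi_p+\psi$, where $\psi$ is real, has compact support in $(p-1,p+1)$, and satisfies $\|\psi\|\le\epsilon_0$. The constant $\epsilon_0>0$ is chosen so small that every cut is nondecreasing. For a cut at $p$ and a complex number $\zeta$, put
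$$L(F,\zeta)=\int(1-F(u))e^{\zeta(u-p)}d\mu(u),\qquad R(F,\zeta)=\int F(v)e^{-\zeta(v-p)}d\mu(v).$$

**Lemma 9.** *Let $F$ be a cut at $p$, where $|p|\le N/5$, and let $P(\zeta)=L(F,\zeta)R(F,\zeta)$. Then $M(p)\ge c$. Moreover, for $1/H\le\lambda'\le\lambda\le1$ and real $\xi$:*

- *(i) $P(\lambda)\le CM(p)^2$;*
- *(ii) $P(\lambda')\le P(\lambda)+C\lambda M(p)^2$;*
- *(iii) $|P(\lambda+i\xi)|\le|P(\lambda)|+CM(p)^2+CM_\xi(p)^2$.*

*Proof.* We first show that, for tame $k$ supported in $[-5,8]$,
$$\left|\iint k(v-u)e^{-i\xi(v-u)}(1-F(u))F(v)\,d\mu(u)\,d\mu(v)\right|\le CM_\xi(p)^2. \tag{4}$$
The integrand vanishes unless $u,v\in[p-10,p+10]$. We may thus multiply it by $\theta(u-p)\theta(v-p)$, where $\theta$ is tame, equals $1$ on $[-10,10]$, and vanishes outside $[-11,11]$. Substituting $k(v-u)=\int\hat k(\eta)e^{i\eta(v-u)}d\eta$ separates the variables. By (3), each of the two resulting integrals is at most $CW(\eta)M_\xi(p)$ in modulus. Since $\int|\hat k|W^2\le C$, (4) follows.

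For a shift $h\in[4,N/4]$, let
$$G(h)=-\sum_{v-u=h}(1-F(u))F(v)x_ux_v.$$
The function $F$ rises from $0$ to $1$ within an interval of length $4$, so here $(1-F(u))F(v)=F(v)-F(u)$. Thus $-G(h)$ is the average of the left side of (2) with respect to the probability measure $dF$, and $G(h)\ge1$. Applying (4) with $\xi=0$ and a nonnegative $k$ supported in $[4,8]$ and equal to $1$ on $[5,6]$ gives $M(p)\ge c$.

Next,
$$P(\zeta)=\iint e^{-\zeta(v-u)}(1-F(u))F(v)\,d\mu(u)\,d\mu(v).$$
Split this integral using the weights $1-\chi(v-u)$ and $\chi(v-u)$, where $\chi=\Phi_6$. For $1/H\le\operatorname{Re}\zeta\le1$ we obtain
$$P(\zeta)=E(\zeta)-\Gamma(\zeta)+O(1/n),\qquad \Gamma(\zeta)=\sum_{4\le h\le N/4}\chi(h)e^{-\zeta h}G(h).$$
Here $E$ is the part with weight $1-\chi$. The error term covers the shifts above $N/4$, which contribute at most $n^2e^{-N/(4H)}$.

Only $v-u\ge-4$ occurs in the integral, and on that range $1-\chi$ agrees with a tame function supported in $[-5,8]$. Hence (4) gives
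$$|E(\lambda+i\xi)|\le CM_\xi(p)^2,\qquad |E(\lambda')-E(\lambda)|\le C\lambda M(p)^2.$$
Positivity of $G$ gives $\Gamma(\lambda')\ge\Gamma(\lambda)\ge|\Gamma(\lambda+i\xi)|$. These facts imply (i)–(iii). ∎

*Smoothing.* A tilde will denote convolution with $\frac12e^{-|t|}$. Clearly
$$M_\xi\le C\tilde m_\xi,\qquad \tilde M_\xi\le C\tilde m_\xi,$$
and so $\tilde m\ge c$ on $[-N/5,N/5]$. For a bounded smooth function $g$ with bounded derivative, Fubini's theorem gives $\int\frac12e^{-|t|}|g(p+t)-g(p)|\,dt\le\widetilde{|g'|}(p)$. Therefore
$$|g-\tilde g|\le\widetilde{|g'|},\qquad \widetilde{|g|}\le|\tilde g|+2\widetilde{|g'|}. \tag{5}$$
We will smooth inequalities that are known only on an interval, at points at distance at least $\Lambda^4/4$ from its ends. The resulting errors are at most $n^{C}e^{-\Lambda^4/4}$, and we absorb them without further comment.

**Lemma 10.** *Let $I\subset[-N/5,N/5]$ be an interval of length $\Lambda^4$. There are cuts $F_1,F_2$ at points of $I$ with $L(F_1,1/H)\le0\le L(F_2,1/H)$. The same holds for $R$.*

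*Proof.* By the two symmetries, it suffices to rule out that $L(F,1/H)>0$ for all cuts at points of $I$. Assume that this holds.

Put $y=\phi*\mu$, so that $|y|\le CM$. For small $\lambda>0$, let
$$l_\lambda(p)=\int_0^\infty e^{-\lambda t}y(p-t)\,dt,\qquad r_\lambda(p)=\int_0^\infty e^{-\lambda t}y(p+t)\,dt.$$
Then $l_\lambda'=y-\lambda l_\lambda$ and $r_\lambda'=-y+\lambda r_\lambda$. With $\gamma_\lambda=\int e^{\lambda t}\phi(t)\,dt\in[1,2]$, we have
$$l_\lambda(p)=\gamma_\lambda L(\Phi_p,\lambda)+O(\lambda M(p)),\qquad r_\lambda(p)=\gamma_\lambda R(\Phi_p,\lambda)+O(\lambda M(p)). \tag{6}$$
Indeed, the first error is the $\mu$-integral of $e^{\lambda(u-p)}\int_{-\infty}^{p-u}(e^{\lambda t}-\gamma_\lambda)\phi(t)\,dt$. This is $\lambda$ times a tame function of $u$ supported in $[p-2,p+2]$. The second error is symmetric.

*Step 1: a differential inequality.* Let $\lambda=1/\Lambda$, and let $F$ be a cut at $p\in I$. If $L(F,\lambda)<0$, then by continuity $L(F,\lambda')=0$ for some $\lambda'\in(1/H,\lambda)$. Lemma 9(ii) then gives $-L(F,\lambda)R(F,\lambda)\le C\lambda M(p)^2$. So in all cases
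$$\max\{L(F,\lambda),-R(F,\lambda)\}\ge-C\sqrt\lambda\,M(p).$$
Choose $F=\Phi_p+\psi$ with $\int\psi\,d\mu\ge cm(p)$. Passing from $\Phi_p$ to $F$ lowers each of $L$ and $-R$ by $\int\psi\,d\mu+O(\lambda m(p))$. By (6),
$$\max\{l_\lambda,-r_\lambda\}\ge cm-C\sqrt\lambda\,M\quad\text{on }I.$$
Put $U=l_\lambda+r_\lambda$. Since $\Lambda U'=r_\lambda-l_\lambda=|U|-2\max\{l_\lambda,-r_\lambda\}$, we obtain
$$\Lambda U'\le|U|-cm+C\Lambda^{-1/2}M\quad\text{on }I. \tag{7}$$

In particular,
$$|U'|=2\max\{U',0\}-U'\le2\Lambda^{-1}(|U|+CM)-U'.$$
Substitute this in the second inequality of (5). With $\kappa=(1-4/\Lambda)^{-1}$, we get
$$\widetilde{|U|}\le\kappa\big(|\tilde U|-2\tilde U'+C\Lambda^{-1}\tilde m\big)$$
on the middle half $I'$ of $I$. Smoothing (7) now gives
$$(\Lambda+2\kappa)\tilde U'\le2|\tilde U|-c\tilde m\quad\text{on }I'. \tag{8}$$

*Step 2: choice of a point.* By (8) and $\tilde m\ge c$, there is a constant $c_0>0$ such that $\tilde U'\le-c_0/\Lambda$ at every point of $I'$ where $|\tilde U|\le c_0$. These points, if any, therefore form a single interval of length at most $2\Lambda$. Hence $I'$ contains a closed interval $J$ of length $\Lambda^4/5$ on which $\tilde U$ has constant sign and $c_0<|\tilde U|\le Cn$.

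Let $p^*$ be the midpoint of $J$, and let $p$ minimize $|\tilde U(q)|e^{|q-p^*|/\Lambda^2}$ over $q\in J$. Then $|p-p^*|\le2\Lambda^3$, and
$$|\tilde U(q)|\ge|\tilde U(p)|e^{-|q-p|/\Lambda^2}\quad\text{for }q\in J. \tag{9}$$
It follows that $|\tilde U'(p)|\le|\tilde U(p)|/\Lambda^2$. By (8),
$$M(p)\le C\tilde m(p)\le C|\tilde U(p)|. \tag{10}$$

*Step 3: passing to a larger scale.* Put $\lambda_1=\Lambda^{-2}$ and $l=l_{\lambda_1}$. Differentiating $U$ twice and smoothing gives $2\lambda\tilde y=\lambda^2\tilde U-\tilde U''$. Two integrations by parts then yield
$$2\lambda\tilde l(p)=(\lambda^2-\lambda_1^2)\int_0^\infty e^{-\lambda_1t}\tilde U(p-t)\,dt+O\big(\lambda_1|\tilde U(p)|\big).$$
The part of the integral with $p-t\notin J$ is $o(1)$. By (9), the rest has the sign of $\tilde U(p)$ and modulus at least $(\frac12-o(1))\Lambda^2|\tilde U(p)|$. Thus $\tilde l(p)/\tilde U(p)\ge\Lambda/5$.

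From $l'=y-\lambda_1l$ and (5),
$$\widetilde{|l'|}\le C\tilde m+\lambda_1\big(|\tilde l|+2\widetilde{|l'|}\big),$$
so $|l-\tilde l|\le C\tilde m+2\lambda_1|\tilde l|$. Together with (6) and (10), this gives $L(\Phi_p,\lambda_1)/\tilde U(p)\ge c\Lambda$. The same computation on the right of $p$ gives $R(\Phi_p,\lambda_1)/\tilde U(p)\ge c\Lambda$. By (10), the product $L(\Phi_p,\lambda_1)R(\Phi_p,\lambda_1)$ is at least $c\Lambda^2M(p)^2$, contrary to Lemma 9(i). ∎

*Proof of Theorem 2.* Let $A_j$ be the minimum of $\max_IM$ over closed intervals $I\subset[-N/5,N/5]$ of length $j\Lambda^4$. Since $c\le A_j\le Cn$, there is an integer $1\le j\le3\Lambda$ with $A_{j+2}\le eA_j$. Put $A=A_{j+2}$ and $D=4\Lambda^5$, and let $I$ attain $A_{j+2}$. Then:

- $|I|\le D$, and $M\le A$ on $I$;
- some $p_0\in I$, at distance at least $\Lambda^4$ from both ends of $I$, has $M(p_0)\ge A/e$;
- every subinterval of $[-N/5,N/5]$ of length $D$ contains a point where $M\ge A$.

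Reversing $\boldsymbol s$ if necessary, we may assume $p_0\ge0$.

Let $\zeta=1/H+i\xi$. For cuts $F_1,F_2$ at $p_1,p_2\in I$, inequality (3) gives
$$\left|e^{\zeta(p_1-p_2)}L(F_1,\zeta)-L(F_2,\zeta)\right|=\left|\int(F_2-F_1)e^{\zeta(u-p_2)}d\mu\right|\le CDW(\xi)A, \tag{11}$$
and similarly for $R$. Taking $\xi=0$ and using Lemma 10, we find that $|L(F,1/H)|$ and $|R(F,1/H)|$ are at most $CDA$ for every cut $F$ at a point $p\in I$. Lemma 9(iii) therefore gives
$$|L(F,\zeta)R(F,\zeta)|\le CD^2A^2+CW(\xi)A\,M_\xi(p). \tag{12}$$

We claim that $T(\xi)=|L(\Phi_{p_0},\zeta)|$ satisfies
$$T(\xi)\le CD^2W(\xi)A\quad\text{for all }\xi. \tag{13}$$
We may assume that $T(\xi)\ge C_1DW(\xi)A$ for a large constant $C_1$. By (11), every cut $F$ at a point of $I$ then has $|L(F,\zeta)|\ge T(\xi)/2$.

For each $p\in I$, a suitable $\psi$ makes $R(\Phi_p+\psi,\zeta)$ and $R(\Phi_p,\zeta)$ differ by at least $cm_\xi(p)$. One of them thus has modulus at least $cm_\xi(p)/2$. By (12),
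$$cT(\xi)m_\xi(p)\le CD^2A^2+CW(\xi)A\,M_\xi(p)\quad\text{for }p\in I.$$
Smooth this inequality at $p_0$. The last term can be absorbed in the left side, leaving $T(\xi)\tilde m_\xi(p_0)\le CD^2A^2$. Since $\tilde m_\xi(p_0)\ge\tilde m(p_0)/W(\xi)\ge cA/W(\xi)$, (13) follows.

Use (13) for $|\xi|\le4\Lambda^2$, and the trivial bound $T\le Cn$ elsewhere. This gives
$$\int T^2W^{-2}\,d\xi\le C\Lambda^2D^4A^2. \tag{14}$$

It remains to bound this integral from below. Define $d\nu(u)=(1-\Phi_{p_0}(u))e^{(u-p_0)/H}d\mu(u)$, so that $T(\xi)=|\int e^{i\xi u}d\nu|$. Fix a tame $\theta$ equal to $1$ on $[-1,1]$, and put
$$Y_q(\xi)=\int\theta(u-q)e^{i\xi u}d\nu(u).$$
Let $Q=[p_0-H,p_0-3]$. For $q\in Q$ and $g$ supported in $(q-1,q+1)$, we have
$$\int g\,d\mu=\int\hat g_1(\xi)Y_q(\xi)\,d\xi,\qquad g_1(u)=g(u)e^{(p_0-u)/H},$$
and $\|g_1\|\le C\|g\|$. The Cauchy–Schwarz inequality gives $m(q)^2\le C\int|Y_q|^2W^{-2}d\xi$. By Plancherel's theorem in the variable $q$,
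$$\int|Y_q(\xi)|^2dq=2\pi\int|\hat\theta(\eta)|^2T(\xi+\eta)^2d\eta.$$
Using $W(\xi)^{-1}\le W(\eta)/W(\xi+\eta)$, we conclude that
$$\int_Qm(q)^2dq\le C\int T^2W^{-2}d\xi. \tag{15}$$

The interval $Q$ lies in $[-N/5,N/5]$ and contains at least $H/(3D)$ disjoint intervals of length $2D$. The middle half of each contains a point where $M\ge A$, so each contributes at least $A^2/24$ to the left side of (15). Comparing with (14) gives
$$H\le C\Lambda^2D^5\le C\Lambda^{27}.$$
This contradicts $H=\Lambda^{28}$. ∎

## IV. Open Problems

The exact value of the binary duplication constant remains unknown, and we do not expect either bound in Theorem 1 to be tight. The lower bound counts histories rather than sequences, and one sequence may have many normal histories. The upper bound uses only two deduplication procedures. As in [1], the lower bound is not constructive, and we know of no explicit family of sequences with linear distance to the root.

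At $\beta=1/2$, we have not shown that $f_{1/2}(n)=\Theta(\log n)$. This would follow if every sufficiently long binary sequence contained a $\frac12$-repeat of length at least $cn$. The logarithmic losses in Section III arise because the local amplitude $M$ is known only to lie between $c$ and $Cn$. Removing them seems to require a separate argument for sequences whose local bias varies very rapidly in size.
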